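\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of a density result in dimension two]
{A short proof of a density result for Sobolev spaces in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Giacomini and Trebeschi on the density of $W^{1,2}(\Om)$ in $W^{1,p}(\Om)$, $1\le p<2$, for irregular bounded open sets $\Om\subseteq\R^2$. The proof rests on the angle functions $\arg\frac{z-a}{z-b}$, and it uses no Helmholtz decomposition, capacity theory or covering theorem. It also gives a stronger statement: $W^{1,\infty}(\Om)$ is dense in $W^{1,p}(\Om)$ as soon as the one-point components of $\R^2\setminus\Om$ form an $\hs^{2-p}$-null set.
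\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{intro}
In this paper we give a short proof of a density theorem for Sobolev spaces on irregular planar sets. Let $1\le p<2$, and let $\Om\subseteq\R^2$ be open and bounded. Giacomini and Trebeschi \cite[Theorem 3.8]{GT} showed that $W^{1,2}(\Om)$ is dense in $W^{1,p}(\Om)$ if one can pick a point in each connected component of $\R^2\setminus\Om$ so that the set $E$ of the chosen points satisfies
\begin{equation}
\label{hypGT}
\hs^{2-p}(E)=0.
\end{equation}
Let $P(\Om)$ be the union of those components of $\R^2\setminus\Om$ which consist of a single point. We prove (Theorem \ref{main}) that $W^{1,\infty}(\Om)$ is dense in $W^{1,p}(\Om)$ whenever
\begin{equation}
\label{hyp}
\hs^{2-p}(P(\Om))=0.
\end{equation}
Since $P(\Om)\subseteq E$ and $W^{1,\infty}(\Om)\subseteq W^{1,2}(\Om)$, this contains their theorem, the case $p=1$ included.
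\par
For a Lipschitz domain these statements follow by extension and mollification. For a general open set the Meyers--Serrin theorem \cite{MS} provides smooth approximations, but their gradients may blow up at the boundary. Some assumption is in fact necessary: O'Farrell \cite{OF} constructed a planar domain on which $W^{1,\infty}$ is not dense in $W^{1,p}$ for any finite $p$.
\par
After \cite{GT}, Koskela and Zhang \cite{KZ} proved that $W^{1,\infty}$ is dense in $W^{1,p}$, for all $1\le p<\infty$, on bounded simply connected planar domains. Koskela, Rajala and Zhang \cite{KRZ} treated Gromov hyperbolic domains and covered in particular the finitely connected planar case. Nandi, Rajala and Schultz \cite{NRS} gave a construction for simply connected domains which avoids conformal maps and handles higher derivatives. These proofs cut a boundary layer into pieces and build an adapted partition of unity. They allow $p\ge2$, which we do not consider, but they do not cover all the sets satisfying \eqref{hypGT}. In that generality the only earlier proof we know is the original one.
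\par
That proof is by duality. A field orthogonal to the gradients of $W^{1,2}(\Om)$ has a stream function $\phi$, and most of the work goes into two facts. The first is that $\phi$ is constant on each component of $\R^2\setminus\Om$. It is derived from the Helmholtz decomposition on an arbitrary open set, quasi everywhere convergence, and a lemma which passes from ``quasi everywhere'' to ``everywhere'' on connected sets by comparing capacity with Hausdorff measure \cite[Lemmas 2.1 and 3.4]{GT}. The second is that $\phi(E)$ is a null set. It is derived from a Lusin type property of Sobolev functions, proved with the Besicovitch covering theorem \cite[Lemma 3.2]{GT}.
\par
Two observations make these three lemmas unnecessary. The main one is that for $p<2$ the approximating functions may be allowed finitely many singular points, which can be cut off at the end. We may therefore test against $\arg\frac{z-a}{z-b}$, which is single valued in $\Om$ when $a$ and $b$ lie in the same component of $\R^2\setminus\Om$. The result of this test is exactly $2\pi(\phi(b)-\phi(a))$, so the first fact takes one line. The other observation is that countably many straight lines meet all the components with more than one point, so that one-variable calculus controls the values of $\phi$ on them. The measure assumption is then needed only for the one-point components, and these are removed by the same cut-off as the singular points.
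\par
From \cite{GT} we keep the duality scheme, the stream function, the idea of composing it with functions that are flat near a null set, and the final truncation. The cut-off is the usual one showing that $\hs^{2-p}$-null sets have zero $p$-capacity (see \cite[Section 4.7]{EG}). Testing an annihilator against kernels with poles outside the set is the classical device in the dual proofs of Runge's theorem \cite[Chapter 13]{Ru} and of Bers' approximation theorem \cite{Be}. Approximation with finitely many singular points is familiar for Sobolev maps into spheres \cite{BZ}. No result of \cite{GT} is used below.
\par
Section \ref{prelim} lists the textbook facts that we need. Section \ref{density} contains the whole proof, first for gradients (Theorem \ref{gradients}) and then for functions (Theorem \ref{main}).

\section{Notation and Preliminaries}
\label{prelim}
Throughout, $1\le p<2$, its conjugate exponent is $p'\in\,]2,+\infty]$, and $\Om\subseteq\R^2$ is open and bounded, not necessarily connected. We write $S^c$ for the complement of a set $S$, $1_S$ for its characteristic function, $\meas$ for Lebesgue measure and $\hs^\alpha$ for Hausdorff measure. The space $W^{1,\infty}(\Om)$ consists of the bounded functions with bounded distributional gradient. We set
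$$
R(s,t):=(-t,s),\qquad k_a(x):=\frac{x-a}{|x-a|^2},\qquad T_M(t):=\max\{-M,\min\{t,M\}\}.
$$
Since $p<2$, we have $k_a\in L^p_{\rm loc}(\R^2,\R^2)$ for every $a\in\R^2$.

\vskip10pt\noindent
{\bf Sobolev functions.}
Besides the product and chain rules and the Poincar\'e inequality on disks, we use the following facts.
\begin{itemize}
\item[(S1)] A continuous function $\phi\in W^{1,1}(\R^2)$ is absolutely continuous on almost every line parallel to a coordinate axis, and its derivative along these lines agrees a.e. with the weak partial derivative \cite[Section 4.9.2]{EG}.
\item[(S2)] If $f:\R\to\R$ is absolutely continuous with compact support and $S\subseteq\R$ is closed, then $\meas(f(S))\le\int_S|f'|\,dt$. (The inequality is clear for intervals, hence for open sets, and follows for $S$ by approximation from outside.)
\item[(S3)] If $\phi\in W^{1,1}(\R^2)$ and $N\subseteq\R$ is a Borel null set, then $\nabla\phi=0$ a.e. on $\phi^{-1}(N)$ \cite[Theorem 6.19]{LL}.
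\end{itemize}

\vskip10pt\noindent
{\bf Stream functions.}
Let $\psi\in L^{p'}(\R^2,\R^2)$ have compact support and zero distributional divergence in $\R^2$. By the Poincar\'e lemma in the whole plane, $\psi=R\nabla\phi$ for some $\phi\in W^{1,p'}_{\rm loc}(\R^2)$. As $p'>2$, we can take $\phi$ continuous. As $\phi$ is constant outside a large disk, we can take it with compact support. We call this $\phi$ the {\it stream function} of $\psi$. It satisfies
\begin{equation}
\label{polar}
\int_{\R^2}\nabla\phi\cdot k_a\,dx=-2\pi\phi(a)\qquad\text{for every }a\in\R^2.
\end{equation}
For smooth $\phi$ this is integration in polar coordinates around $a$. The general case follows by mollification, because $k_a\in L^p_{\rm loc}$.

\section{The density result}
\label{density}
Let $a$ and $b$ belong to the same connected component of $\Om^c$. The integral of the field $R(k_a-k_b)$ along a closed path in $\Om$ is $2\pi$ times the difference of the winding numbers of the path around $a$ and $b$. This difference is zero, since the winding number is constant on any connected set that misses the path. Hence there is $\theta_{a,b}\in C^\infty(\Om)$ with
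\begin{equation}
\label{angle}
\nabla\theta_{a,b}=R(k_a-k_b)\quad\text{in }\Om.
\end{equation}
Up to a locally constant function, it is a branch of $\arg\frac{z-a}{z-b}$.

\begin{definition}{\bf (The space $V(\Om)$)}
We denote by $V(\Om)$ the linear span of the functions $\theta_{a,b}$ above, the restrictions to $\Om$ of functions in $C^\infty_c(\R^2)$, and the locally constant functions on $\Om$.
\end{definition}

A function $v\in V(\Om)$ need not be bounded. However, $\nabla v\in L^p(\Om,\R^2)$, and there is a finite set of points, which we call the {\it poles} of $v$, such that $\nabla v$ is bounded outside each neighborhood of this set.
\par
The next lemma will be applied both to these poles and to $P(\Om)$.

\begin{lemma}
\label{cutoff}
Let $Z\subseteq\R^2$ satisfy $\hs^{2-p}(Z)=0$, and let $w\in W^{1,p}(\Om)\cap L^\infty(\Om)$. Then $w$ is a limit in $W^{1,p}(\Om)$ of functions $(1-\eta)w$, where $\eta\in W^{1,p}(\R^2)$, $0\le\eta\le1$, and $\eta=1$ on an open set containing $Z$. If $Z$ is finite, the functions $\eta$ can be taken Lipschitz.
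\end{lemma}

\begin{proof}
Given $0<\eps<1$, cover $Z$ by open disks $B(x_j,r_j)$, finitely many if $Z$ is finite, with $\sum_jr_j^{2-p}<\eps$. Set
$$
\eta_j(x):=\min\Big\{1,\Big(2-\frac{|x-x_j|}{r_j}\Big)^+\Big\},\qquad\eta:=\sup_j\eta_j,\qquad g:=\sup_j|\nabla\eta_j|.
$$
Then $\|g\|_p^p\le\sum_j\|\nabla\eta_j\|_p^p\le3\pi\eps$. The maxima of finitely many $\eta_j$ have gradients dominated by $g$, so their limit $\eta$ is a Sobolev function with $|\nabla\eta|\le g$. Moreover $\eta=1$ on the disks, and $\meas(\{\eta\ne0\})\le4\pi\sum_j r_j^2\le4\pi\eps$. Thus $\eta w$, $\eta\nabla w$ and $w\nabla\eta$ all tend to zero in $L^p$ as $\eps\to0$.
\end{proof}

The approximation of gradients requires no structural assumption on $\Om$.

\begin{theorem}
\label{gradients}
Let $u\in W^{1,p}(\Om)$ vanish a.e. on $U\cap\Om$, where $U$ is an open set containing $P(\Om)$. Then there are $v_n\in V(\Om)$ such that $\nabla v_n\to\nabla u$ in $L^p(\Om,\R^2)$.
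\end{theorem}

\begin{proof}
Let $\psi\in L^{p'}(\Om,\R^2)$ satisfy $\int_\Om\psi\cdot\nabla v\,dx=0$ for all $v\in V(\Om)$. By the Hahn--Banach theorem it is enough to show that $\int_\Om\psi\cdot\nabla u\,dx=0$. Extend $\psi$ by zero outside $\Om$. Testing with $C^\infty_c(\R^2)$ shows that $\psi$ is divergence free in $\R^2$. Let $\phi$ be its stream function, so that $\nabla\phi=0$ a.e. on $\Om^c$.

\vskip8pt\noindent
{\bf Step 1: $\phi$ is constant on each component of $\Om^c$.}
If $a$ and $b$ lie in the same component, then \eqref{angle} and \eqref{polar} give
$$
0=\int_\Om\psi\cdot\nabla\theta_{a,b}\,dx=\int_{\R^2}\nabla\phi\cdot(k_a-k_b)\,dx=2\pi\big(\phi(b)-\phi(a)\big).
$$

\vskip8pt\noindent
{\bf Step 2: $\phi(\Om^c\setminus P(\Om))$ is a null set.}
By (S1) and Fubini's theorem, on almost every horizontal or vertical line $\ell$ the function $\phi$ is absolutely continuous, with derivative zero a.e. on $\ell\cap\Om^c$. For such a line $\phi(\ell\cap\Om^c)$ is null by (S2). Choose countably many such lines $\ell_j$, so that the vertical ones have dense abscissas and the horizontal ones have dense ordinates. A connected set with more than one point projects onto a nondegenerate interval of one of the axes, and so it meets some $\ell_j$. By Step 1,
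$$
\phi(\Om^c\setminus P(\Om))\subseteq\bigcup_j\phi(\ell_j\cap\Om^c).
$$

\vskip8pt\noindent
{\bf Step 3: $\psi$ is orthogonal to $\nabla u$.}
Let $A:=\Om\cup U$. Setting $u=0$ on $U$, we have $u\in W^{1,p}(A)$. The set $N:=\phi(A^c)\cup\{0\}$ is null by Step 2, and it is compact because $\phi$ is continuous with compact support. Take $h_n\in C_c(\R\setminus N)$ with $0\le h_n\le1$ and $h_n\to1$ pointwise on $\R\setminus N$, and let $G_n$ be a primitive of $h_n$ on $\R$. The field
$$
\psi_n:=h_n(\phi)\,\psi=R\nabla(G_n\circ\phi)
$$
is divergence free, and it vanishes outside $\phi^{-1}(\supp h_n)$, which is a compact subset of $A$. Its mollifications at small scales are divergence free test fields in $A$, so they are orthogonal to $\nabla u$. Therefore
$$
\int_\Om\psi_n\cdot\nabla u\,dx=\int_A\psi_n\cdot\nabla u\,dx=0.
$$
By (S3), $\psi=0$ a.e. on $\phi^{-1}(N)$, and so $\psi_n\to\psi$ a.e. Since $|\psi_n|\le|\psi|$, dominated convergence gives $\int_\Om\psi\cdot\nabla u\,dx=0$.
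\end{proof}

A truncation and two uses of Lemma \ref{cutoff} now give the main result.

\begin{theorem}
\label{main}
Let $1\le p<2$, and let $\Om\subseteq\R^2$ be a bounded open set with $\hs^{2-p}(P(\Om))=0$. Then $W^{1,\infty}(\Om)$ is dense in $W^{1,p}(\Om)$. In particular, $W^{1,2}(\Om)$ is dense in $W^{1,p}(\Om)$ if some set $E$ with $\hs^{2-p}(E)=0$ meets every connected component of $\Om^c$.
\end{theorem}

\begin{proof}
Let $u\in W^{1,p}(\Om)$. Since $T_M(u)\to u$ in $W^{1,p}(\Om)$ as $M\to+\infty$, we may assume that $u$ is bounded. By Lemma \ref{cutoff} with $Z=P(\Om)$, we may also assume that $u=0$ on $U\cap\Om$ for some open set $U\supseteq P(\Om)$. Theorem \ref{gradients} then provides $v_n\in V(\Om)$ with $\nabla v_n\to\nabla u$ in $L^p(\Om,\R^2)$.
\par
Fix a closed disk in each component of $\Om$, and add a locally constant function to $v_n$ so that $v_n-u$ has mean zero on each of these disks. The Poincar\'e inequality, applied along chains of overlapping disks, gives $v_n\to u$ in $L^p_{\rm loc}(\Om)$. Passing to a subsequence, we have $v_n\to u$ a.e. Let $M>\|u\|_\infty$ and $w_n:=T_M(v_n)$. Then $|w_n|\le M$, $w_n\to u$ a.e., and
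$$
|\nabla w_n-\nabla u|\le|\nabla v_n-\nabla u|+1_{\{|v_n|\ge M\}}|\nabla u|\quad\text{a.e. in }\Om.
$$
By dominated convergence, $w_n\to u$ in $W^{1,p}(\Om)$.
\par
Finally, apply Lemma \ref{cutoff} to $w_n$, with $Z$ the finite set of poles of $v_n$. The functions $(1-\eta)w_n$ which approximate $w_n$ belong to $W^{1,\infty}(\Om)$, because $\eta$ is Lipschitz and equal to $1$ near $Z$, $w_n$ is bounded, and $|\nabla w_n|\le|\nabla v_n|$ is bounded away from $Z$. This proves the first assertion. The second follows from $P(\Om)\subseteq E$ and $W^{1,\infty}(\Om)\subseteq W^{1,2}(\Om)$.
\end{proof}

\begin{remark}{\bf (Comparison of the assumptions)}
Condition \eqref{hyp} is strictly weaker than \eqref{hypGT}. Let $C\subseteq[0,1]$ be a Cantor set of positive length, and let $\Om:=B(0,2)\setminus(C\times[0,1])$. Then $P(\Om)$ is empty. On the other hand, if $E$ meets all the components of $\Om^c$, its projection on the first axis contains $C$. Hence $\hs^1(E)>0$, and \eqref{hypGT} fails for every $1\le p<2$.
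\end{remark}

\begin{remark}{\bf (Unbounded sets)}
If $\Om$ is an unbounded open set satisfying \eqref{hyp}, the functions of $W^{1,\infty}(\Om)$ with bounded support are dense in $W^{1,p}(\Om)$. Indeed, it is enough to approximate $\zeta u$, where $u\in W^{1,p}(\Om)$ and $\zeta\in C^\infty_c(B)$ for some open disk $B$. Since $P(\Om\cap B)\subseteq P(\Om)$, we can approximate $u$ on $\Om\cap B$ by Theorem \ref{main} and then multiply by $\zeta$.
\end{remark}

\end{document}
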